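\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks,bookmarksnumbered]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\gFS}{g_{\mathrm{FS}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\HSC}{HSC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\grad}{grad}

\title[On diameter rigidity from two sets at maximal distance]{On diameter rigidity from two sets at maximal distance}
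\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a complete connected K\"ahler manifold of complex dimension $n$
whose holomorphic sectional curvature is at least $2$, and two subsets at
distance $\pi/\sqrt2$. We show that the manifold is a Fubini--Study projective
space if the Hausdorff dimensions of the subsets add up to more than $2n-4$,
and is a projective space or a product of two projective spaces if they add up
to more than $2n-6$. Both thresholds are optimal. This classifies the K\"ahler
surfaces of maximal diameter. In every higher dimension we construct a
manifold of maximal diameter that is not homogeneous.
\end{abstract}
\maketitle

\section{Introduction}

We write $\HSC$ for holomorphic sectional curvature and scale the
Fubini--Study metric $\gFS$ so that $\HSC\equiv2$. The diameter of $\CP^n$ is then
$$D=\frac{\pi}{\sqrt2}.$$
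By a theorem of Tsukamoto~\cite{Tsukamoto}, a complete connected K\"ahler
manifold with $\HSC\geq2$ is compact and simply connected, and its diameter
does not exceed $D$. Projective space is not the only case of equality. For
$a,b\geq1$ and $0<\tau<1$, the product
\begin{equation}\label{eq:product}
 (\CP^a,\tau\gFS)\times(\CP^b,(1-\tau)\gFS)
\end{equation}
also has $\HSC\geq2$ and diameter $D$; compare Chu, Lee, and
Zhu~\cite[Appendix~B]{CLZ}.

If the bisectional curvature is bounded below by that of $\gFS$, maximal
diameter does characterize $\CP^n$. This is due to Datar and
Seshadri~\cite{DS}, after work of Tam and Yu~\cite{TY} and of Liu and
Yuan~\cite{LY}. Under $\HSC\geq2$, the known results assume that the diameter
is realized by two large submanifolds $L$ and $N$. Chu, Lee, and
Zhu~\cite[Theorem~1.5]{CLZ} obtained $\CP^n$ for a point and a complex
hypersurface. Zhu~\cite{Zhu} then obtained it for all closed connected complex
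submanifolds with $\dim_\C L+\dim_\C N=n-1$. This leaves the following
question.

\begin{question}
How large must two sets at distance $D$ be in order to force rigidity? Is
every complete K\"ahler manifold with $\HSC\geq2$ and diameter $D$ a Hermitian
symmetric space?
\end{question}

We find the exact thresholds, with no regularity assumption on the sets. Let
$\dim_H$ denote Hausdorff dimension.

\begin{theorem}\label{thm:main}
Let $(M^n,g,J)$ be a complete connected K\"ahler manifold with $\HSC\geq2$,
and let $L,N\subset M$ be nonempty subsets with $d(L,N)=D$.
\begin{enumerate}
\item If $\dim_HL+\dim_HN>2n-4$, then $M$ is biholomorphically isometric to
$(\CP^n,\gFS)$.
\item If $\dim_HL+\dim_HN>2n-6$, then $M$ is biholomorphically isometric to
$(\CP^n,\gFS)$ or to a product \eqref{eq:product} with $a+b=n$.
\end{enumerate}
In each projective factor, the projections of $L$ and $N$ lie in orthogonal
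linear subspaces.
\end{theorem}

Part (1) contains the theorem of \cite{Zhu}, where the sum is $2n-2$. Part (2)
covers complex submanifolds with $\dim_\C L+\dim_\C N=n-2$. For $n=2$ its
dimension hypothesis always holds.

\begin{corollary}
A complete connected K\"ahler surface with $\HSC\geq2$ has diameter $D$ if and
only if it is $(\CP^2,\gFS)$ or
$(\CP^1,\tau\gFS)\times(\CP^1,(1-\tau)\gFS)$ for some $\tau\in(0,1)$.
\end{corollary}

The products \eqref{eq:product} contain complex submanifolds at distance $D$
whose complex dimensions add up to $n-2$, so (1) is sharp. The next result
shows that (2) is sharp too. It answers the second part of the question in the
negative for every $n\geq3$.

\begin{theorem}\label{thm:example}
For $n\geq3$, let $X$ be the blow-up of $\CP^n$ along a line and a disjoint
linear subspace $\CP^{n-2}$. There is a K\"ahler metric on $X$ with
$\HSC\geq2$ such that, whenever $k,l\geq0$ and $k+l\leq n-3$, the manifold $X$
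contains compact connected complex submanifolds of dimensions $k$ and $l$ at
distance $D$. The complex manifold $X$ is not homogeneous.
\end{theorem}

By an \emph{extremal sphere} $C$ we mean a totally geodesic holomorphic
isometric immersion of $(\CP^1,\gFS)$ into $M$. Its \emph{degree} is
$c_1(M)\cdot C$. Our starting point is \cite[Proposition~1.6]{CLZ}: if
$\HSC\geq2$ and $d(p,q)=D$, then $p$ and $q$ are opposite poles of an extremal
sphere. We derive Theorem~\ref{thm:main} from a statement about a single such
sphere.

\begin{theorem}\label{thm:sphere}
Let $(M^n,g,J)$ be a complete connected K\"ahler manifold with $\HSC\geq2$,
and let $C$ be an extremal sphere. Then $\deg C\geq n+1$. If $\deg C=n+1$,
then $M$ is $(\CP^n,\gFS)$. If $\deg C=n+2$, then $M$ is a product
\eqref{eq:product}. If $C$ has opposite poles $p,q$ with $d(p,q)=D$, then
$$\deg C=n+m,$$
where $m$ is the multiplicity of $q$ as a conjugate point of $p$ along any
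meridian of $C$.
\end{theorem}

The function $\HSC$ on $\PP(TM)$ is minimal along $C$, and we use its full
Hessian there. A maximum principle in the angle of the meridian gives the
formula $\deg C=n+m$. Federer's blow-up argument, combined with the test fields
of \cite[Lemma~2.1]{Zhu}, bounds $m$ in terms of $\dim_HL+\dim_HN$. When the
degree is at most $n+2$, the Kazdan--Warner identity shows that $C$ moves in a
family of extremal spheres that covers $M$. In degree $n+2$ this produces a
Hamiltonian $2$-form in the sense of Apostolov, Calderbank, and
Gauduchon~\cite{ACG}. We show that the form is parallel by a smoothness argument
of the kind Bryant~\cite{Bryant} used for Bochner--K\"ahler metrics. The
examples rely on the fact that K\"ahler reduction does not decrease $\HSC$.
This goes back to Kobayashi~\cite{Kobayashi} and was applied to toric manifolds
by Zhang~\cite{Zhang}.

\section{Proof of the main theorem}

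In this section $M$ is complete and connected, with $\HSC\geq2$. The case
$n=1$ is immediate from the existence of an extremal sphere, so we take
$n\geq2$. We identify a real vector $X$ with $(X-iJX)/\sqrt2$, and write
$\ip{\cdot}{\cdot}$ for the Hermitian product, linear in the first variable.
With $R(X,Y,Z,W)=g(R(X,Y)Z,W)$, our assumption is
$$P(v):=R(v,\bar v,v,\bar v)-2|v|^4\geq0\quad\text{on }T^{1,0}M.$$

\subsection{The curvature along an extremal sphere}

Let $C$ be an extremal sphere, with normal bundle $E$, canonical bundle $K_C$,
and unit $(1,0)$-tangent vector $T$. Expressions such as $\nabla_T^2$ denote
components of iterated covariant derivatives, and
$\Box=\nabla_T\nabla_{\bar T}$. Thus $\Box=\frac12\Delta$ on functions. For
$V,W\in E$ put
$$
 \ip{BV}{W}=R(T,\bar T,V,\bar W),\quad A=B-1,\quad
 S(V,W)=R(V,\bar T,W,\bar T),
$$
and define the antilinear map $S^\sharp$ by $\ip{W}{S^\sharp V}=S(V,W)$. The
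endomorphism $B$ is the curvature of $E$, and $C$ has area $2\pi$. Hence
\begin{equation}\label{eq:degree}
 \deg C=n+1+\frac1{2\pi}\int_C\tr A.
\end{equation}
Transport $T+\varepsilon W$ in parallel along $\exp(s(V+\bar V))$,
$0\leq s\leq\varepsilon$, and evaluate $P$ on the result. As $P(T)=0$, we get
$\varepsilon^2Q(V,W)+O(\varepsilon^3)$, where $Q$ is a nonnegative real
quadratic form on $E\oplus E$.

\begin{lemma}\label{lem:hessian}
We have
\begin{equation}\label{eq:Q}
\begin{aligned}
 Q(V,W)={}&4\ip{AW}{W}+4\re\ip{(\nabla_{\bar T}A)W}{V}\\
 &+\ip{(\Box A-2A-2A^2)V}{V}+|S^\sharp V|^2\\
 &+\re\bigl(2S(W,W)+4(\nabla_TS)(V,W)+(\nabla_T^2S)(V,V)\bigr).
\end{aligned}
\end{equation}
Consequently $|S(W,W)|\leq2\ip{AW}{W}$, the map $S^\sharp$ vanishes on
$\ker A$, and $Q(V,W)=0$ implies
\begin{equation}\label{eq:kernel}
 2AW+(\nabla_TA)V+S^\sharp W+(\nabla_TS)^\sharp V=0.
\end{equation}
Let $V$ be a local holomorphic section, and put $W=\nabla_TV$ and
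$\alpha(V)=\nabla_T^2V-S^\sharp V$. Then the left side of \eqref{eq:kernel}
equals $-\nabla_{\bar T}\alpha(V)$, and
\begin{equation}\label{eq:Qhol}
 Q(V,W)=|\alpha(V)|^2-\re\nabla_T^2\ip{V}{\alpha(V)}.
\end{equation}
\end{lemma}

\begin{proof}
Taylor expansion, with $X=V+\bar V$, gives
\begin{align*}
 Q={}&4\ip{AW}{W}+2\re S(W,W)+4\re(\nabla_XR)(W,\bar T,T,\bar T)\\
 &+\tfrac12(\nabla_X^2R)(T,\bar T,T,\bar T).
\end{align*}
By the second Bianchi identity,
$$(\nabla_XR)(W,\bar T,T,\bar T)=(\nabla_TS)(V,W)+\ip{(\nabla_{\bar T}A)W}{V}$$
and $(\nabla_V^2R)(T,\bar T,T,\bar T)=(\nabla_T^2S)(V,V)$. Put
$\rho=R(T,\bar V)$. The Bianchi and Ricci identities give
\begin{align*}
 (\nabla_{\bar V}\nabla_VR)(T,\bar T,T,\bar T)
 ={}&\ip{(\Box A)V}{V}+R(\rho V,\bar T,T,\bar T)\\
 &+2R(V,\rho\bar T,T,\bar T)+R(V,\bar T,\rho T,\bar T).
\end{align*}
Since $R(T,\bar T)T=2T$, the last three terms are $2\ip{BV}{V}$, $-2|BV|^2$
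and $|S^\sharp V|^2$. This proves \eqref{eq:Q}. A zero of $Q$ is a minimum, and
differentiating in $W$ gives \eqref{eq:kernel}. The two assertions on $S$ follow
by taking $V=0$.

For holomorphic $V$, put $U=\nabla_T^2V$. The curvature of $K_C\otimes E$ is
$B-2$, so
\begin{gather*}
 \nabla_{\bar T}W=-BV,\qquad \nabla_{\bar T}U=-(\nabla_TA)V-2AW,\\
 \nabla_{\bar T}^2U=-(\Box A)V-2(\nabla_{\bar T}A)W+2ABV.
\end{gather*}
The second formula gives the claim about $\nabla_{\bar T}\alpha(V)$. To obtain
\eqref{eq:Qhol}, substitute these formulas in
$$\nabla_T^2\ip VU=|U|^2+2\ip{W}{\nabla_{\bar T}U}+\ip{V}{\nabla_{\bar T}^2U},$$
and expand $\nabla_T^2(S(V,V))$ by the product rule.
\end{proof}

\subsection{Spheres whose poles are at maximal distance}

Suppose now that $C$ has opposite poles $p,q$ with $d(p,q)=D$. Let $(t,\theta)$
be polar coordinates about $p$, with meridians $\gamma_\theta$, and let $T$ be
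radial. Put
$$x=\log\tan\frac t{\sqrt2},\qquad
 r=\frac{\sin(\sqrt2t)}{\sqrt2}=\frac1{\sqrt2\cosh x}.$$
The metric of $C$ is $r^2(dx^2+d\theta^2)$, and $(1/r)_{xx}=1/r$. The index
form on sections of $E$ along $\gamma_\theta$ is
$$I_\theta(V)=\int_0^D\Bigl(|\nabla_tV|^2-\tfrac12\ip{BV}{V}
 +\tfrac12\re S(V,V)\Bigr)dt.$$
We use lower case for rescaled fields, as in $V=\sqrt r\,v$ and $Y=\sqrt r\,y$,
and $\|\cdot\|$ for the norm of $L^2(\R,dx)$. For $v\in H^1(\R)$ we then have
$I_\theta(V)=\re\int\ip{\cL_\theta v}{v}\,dx$, where
$$\cL_\theta v=-\nabla_x^2v+\tfrac14v-\tfrac12r^2(Av-S^\sharp v).$$
This is a real self-adjoint operator with essential spectrum
$[\frac14,\infty)$. It is nonnegative because $\gamma_\theta$ minimizes. Its
kernel corresponds to the Jacobi fields in $E$ that vanish at both poles.

A section is holomorphic when $\nabla_\theta V=i\nabla_xV$. Let
$v\in H^\infty=\bigcap_jH^j(\R)$ be given along $\gamma_{\theta_0}$. Solving
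for Taylor coefficients in $\theta$, we extend $V$ to nearby meridians so that
this equation holds up to $O(|\theta-\theta_0|^5)$. We call this the
\emph{holomorphic extension}. Both $r_x/r$ and
$[\nabla_x,\nabla_\theta]=-ir^2B$ are bounded with all derivatives, so the
extended $v$ is a smooth curve in $H^\infty$. This justifies the integrations
by parts below. Our identities involve at most four derivatives of $V$, so
along $\gamma_{\theta_0}$ we may compute as if $V$ were holomorphic.

\begin{lemma}\label{lem:identity}
For a holomorphic extension, the following holds at $\theta=\theta_0$:
\begin{equation}\label{eq:identity}
 \Bigl(\frac{d^2}{d\theta^2}+1\Bigr)I_\theta(V)
 =4\|\cL_\theta v\|^2-\int_0^Dr^2Q(V,\nabla_TV)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
For holomorphic $V$ we have $2\nabla_t^2V=\nabla_T^2V-BV$. Hence
$\frac12\alpha(V)$ is the Jacobi operator applied to $V$, that is,
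\begin{equation}\label{eq:alpha}
 \alpha(V)=-2r^{-3/2}\cL_\theta v.
\end{equation}
Thus $\eta=\ip{V}{\alpha(V)}$ satisfies $\re\int r\eta\,dx=-2I_\theta(V)$. Put
$\partial=\partial_x-i\partial_\theta$. On sections of $\bar K_C^{\,j}$,
written in the radial frame, $\sqrt2\,\nabla_T=r^{-j-1}\partial\,r^j$. As
$\eta$ is a section of $\bar K_C^{\,2}$,
$$2r^3\nabla_T^2\eta=r\,\partial\bigl(r^{-2}\partial(r^2\eta)\bigr)
 =(\partial^2-1)(r\eta).$$
Integration in $x$ gives
$\re\int r^2\nabla_T^2\eta\,dt=(\partial_\theta^2+1)I_\theta(V)$. Now multiply
\eqref{eq:Qhol} by $r^2$ and integrate.
\end{proof}

Let $\cJ$ be the real vector space of holomorphic sections $U$ of $E$ over $C$
with $\alpha(U)=0$ and $U(p)=U(q)=0$. Put $k=\dim_\R\cJ$.

\begin{lemma}\label{lem:jacobi}
For every $\theta$, restriction identifies $\cJ$ with $\ker\cL_\theta$. In
particular $m=k+1$.
\end{lemma}

\begin{proof}
Restriction maps $\cJ$ into $\ker\cL_\theta$ by \eqref{eq:alpha}, and it is
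injective. To prove surjectivity, fix $\theta_0$. Choose
$0<\varepsilon<\frac14$ so that $\cL_{\theta_0}$ has no spectrum in
$(0,\varepsilon]$. For $\theta$ near $\theta_0$, the spectral projections
$\pi_\theta$ onto $[0,\varepsilon)$ define a smooth real vector bundle
$\mathcal S$ of finite rank. Give it the connection
$$\mathcal Dv=\pi_\theta\bigl(r^{-1/2}(\nabla_\theta V-i\nabla_xV)\bigr),$$
and let $G(\theta)\geq0$ be the matrix of $I_\theta$ in a $\mathcal D$-parallel
frame.

Take $v\in\mathcal S_\theta$, with holomorphic extension $\tilde v$. The section
$\pi_{\theta+s}\tilde v(\theta+s)$ has zero $\mathcal D$-derivative at $s=0$.
In our frame it is therefore $v+\frac12s^2\Gamma v+O(s^3)$, with a locally
bounded matrix $\Gamma(\theta)$. Projection does not increase $I_{\theta+s}$,
and it changes nothing at $s=0$. By \eqref{eq:identity},
$$G''v\cdot v+2Gv\cdot\Gamma v\leq\frac{d^2}{d\theta^2}I_\theta(\tilde V)
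 \leq4\|\cL_\theta v\|^2-I_\theta(V)\leq0.$$
Taking traces gives $(\tr G)''\leq c\tr G$. The nonnegative function $\tr G$
vanishes at $\theta_0$ together with its derivative, so it vanishes nearby.
Thus the spaces $\ker\cL_\theta$ form a smooth bundle over the whole circle.

Let $v(\theta)$, $\theta\in\R$, be a $\mathcal D$-parallel section of this
bundle. Let $\tilde v$ be the holomorphic extension of one of its values, and
let $z=\nabla_\theta(\tilde v-v)$ along that meridian. Then
$2I_\theta(\sqrt r\,z)=\frac{d^2}{d\theta^2}I_\theta(\tilde V)\leq0$ by
\eqref{eq:identity}, so $z\in\ker\cL_\theta$. Since
$\pi_\theta z=-\mathcal Dv=0$, we get $z=0$. Hence
$\nabla_\theta V=ir\nabla_tV$ everywhere.

Being a smooth family of Jacobi fields, $V$ is smooth on $[0,D]\times\R$.
Differentiating the last equation at $t=0$ gives
\begin{equation}\label{eq:rotate}
 \nabla_tV(0,\theta)=e^{i\theta}\nabla_tV(0,0).
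\end{equation}
So $V$ is $2\pi$-periodic in $\theta$. It defines a holomorphic section on
$C\setminus\{p,q\}$ that tends to zero at the poles, and this section belongs
to $\cJ$. Finally, the Jacobi fields tangent to $C$ contribute $1$ to $m$.
\end{proof}

\begin{lemma}\label{lem:splitting}
There is a parallel orthogonal splitting $E=E_0\oplus E_1$ such that
$E_0\cong\cO(2)^k$ is spanned by $\cJ$ away from the poles, and
$A=S^\sharp=0$ on $E_1$. In particular $\deg C=n+m$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_k$ be a basis of $\cJ$. The expression
$\nabla_T^2\ip{U_j}{U_l}=\overline{S(U_j,U_l)}$ is symmetric in $j,l$. Hence
$\operatorname{Im}\ip{U_j}{U_l}$ has zero trace-free Hessian, so it is a
constant plus a first spherical harmonic. It vanishes with its gradient at both
poles, and is therefore zero. A nonzero element of $\cJ$ has simple zeros at
the poles. It has no other zero, because the meridians minimize. Since their
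Gram matrix is real, the $U_j$ are independent over $\C$ at each point other
than $p,q$, and so are their derivatives at $p$ and $q$. They therefore span a
holomorphic subbundle $E_0\cong\cO(2)^k$.

Let $\Pi$ be the orthogonal projection onto $E_1=E_0^\perp\cong E/E_0$. For a
section $Y$ of $E_1$, put
$$\sigma Y=(1-\Pi)\nabla_tY=\tfrac1{\sqrt2}(1-\Pi)\nabla_{\bar T}Y.$$
The quotient connection is $\Pi\nabla$, and its curvature $B_1$ satisfies
$\ip{B_1Y}{Y}=\ip{BY}{Y}+2|\sigma Y|^2$. It suffices to prove $B_1=1$. Indeed,
since $A\geq0$, this gives $\sigma=0$ and $A=S^\sharp=0$ on $E_1$, and then
$\deg E=2k+(n-1-k)$.

Define
\begin{align*}
 I^1_\theta(Y)&=\int_0^D\bigl(|\Pi\nabla_tY|^2-\tfrac12\ip{B_1Y}{Y}\bigr)dt\\
 &=\int_\R\bigl(|\Pi\nabla_xy|^2+\tfrac14|y|^2
 -\tfrac12r^2\ip{(B_1-1)y}{y}\bigr)dx.
\end{align*}
Then
\begin{equation}\label{eq:average}
 \tfrac12\bigl(I_\theta(Y)+I_\theta(iY)\bigr)
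 =I^1_\theta(Y)+2\int_0^D|\sigma Y|^2dt.
\end{equation}
Let $Y$ have compact support, let $f_j$ be real functions that are constant near
the ends, and put $Z=\sum(\partial_tf_j)U_j$. The Jacobi equation for the $U_j$
gives
$$I_\theta\Bigl(Y+\sum f_jU_j\Bigr)=I_\theta(Y)
 +\int_0^D\bigl(|Z|^2+4\re\ip{\sigma Y}{Z}\bigr)dt.$$
Take $Z$ to be $-2$ times the projection of $\sigma Y$ onto the real span of the
$U_j$, and do the same for $iY$. The squared norms of the two projections add up
to $|\sigma Y|^2$. By \eqref{eq:average}, the resulting lifts of $Y$ and $iY$
have mean index exactly $I^1_\theta(Y)$. Let $\lambda\geq0$ be the supremum of
the numbers for which $\cL_\theta\geq\lambda\Pi$ holds for every $\theta$. We
conclude, by density, that
\begin{equation}\label{eq:quotient}
 I^1_\theta(Y)\geq\lambda\|y\|^2\quad\text{for all }\theta
 \text{ and all }y\in H^1\text{ with values in }E_1.
\end{equation}

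Suppose that $B_1\not\equiv1$. Since $B_1\geq1$, we can test
\eqref{eq:quotient} on a suitable $\Pi\nabla$-parallel field times a wide
cutoff, and obtain $\lambda<\frac14$. The essential spectrum of
$\cL_\theta-\lambda\Pi$ then lies in $[\frac14-\lambda,\infty)$. If its kernel
were $\ker\cL_\theta$ for every $\theta$, it would be uniformly positive on
$(\ker\cL_\theta)^\perp$, and $\lambda$ could be increased. So there are
$\theta_0$ and $v\in H^\infty$ with $\cL_{\theta_0}v=\lambda\Pi v\neq0$. In
particular $\lambda>0$.

Extend $v$ holomorphically and put $Y=\Pi V$. This is a holomorphic extension
in $E/E_0$, so
$$I^1_{\theta_0}(Y)=\tfrac12\int_0^D\Box|Y|^2dt
 =\tfrac14\Bigl(\frac{d^2}{d\theta^2}+1\Bigr)\|y\|^2.$$
The function $\Phi(\theta)=I_\theta(V)-\lambda\|y\|^2$ is nonnegative and
vanishes at $\theta_0$. The last formula and \eqref{eq:identity} give
$$0\leq\Phi''(\theta_0)=-\int_0^Dr^2Q(V,\nabla_TV)\,dt
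 -4\lambda\bigl(I^1_{\theta_0}(Y)-\lambda\|y\|^2\bigr).$$
By \eqref{eq:quotient}, we must have $\Phi''(\theta_0)=0$,
$Q(V,\nabla_TV)=0$ along $\gamma_{\theta_0}$, and
$I^1_{\theta_0}(Y)=\lambda\|y\|^2$.

Replacing $v$ by $v+(\theta-\theta_0)z$, with $z$ of compact support, keeps
$\Phi$ nonnegative. So $\Phi''(\theta_0)=0$ is a minimum with respect to $z$.
It follows that the $\theta$-derivative of $(\cL_\theta-\lambda\Pi)v$ vanishes
at $\theta_0$. By \eqref{eq:alpha},
$$r^2\alpha(V)=-2\lambda Y+O(|\theta-\theta_0|^2).$$
The vector field $rT$ is holomorphic, and $\nabla_{\bar T}\alpha(V)=0$ along
$\gamma_{\theta_0}$ by Lemma~\ref{lem:hessian}. Hence $\nabla_{\bar T}Y=0$
there, and so $\sigma Y=0$.

Now \eqref{eq:average} shows that both $y$ and $iy$ lie in the kernel of
$\cL_{\theta_0}-\lambda\Pi$. Therefore $S^\sharp y=0$ and
$$y''=\kappa y-ay,\qquad\text{where }\kappa=\tfrac14-\lambda>0,\quad
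 a=\tfrac12r^2A,$$
and primes denote $\nabla_x$. We may repeat the argument above with $y$ and $iy$
in place of $v$. Thus \eqref{eq:kernel} holds for $(Y,\sqrt2\nabla_tY)$ and for
$i$ times this pair, which gives
$2\sqrt2A\nabla_tY+(\nabla_TA)Y=0$. Pairing with $Y$ and taking real parts, we
get $4\re\ip{ay'}{y}+\ip{a'y}{y}=0$. Hence
$$\ip{ay}{y}'=-2\re\ip{ay}{y'}=\bigl(|y'|^2-\kappa|y|^2\bigr)'.$$
All terms decay at infinity, so $\ip{ay}{y}=|y'|^2-\kappa|y|^2$. This yields
$(|y|^2)''=4\kappa|y|^2$. As $y$ decays at both ends, $y=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dimension}
Let $L,N$ be nonempty compact sets with $d(L,N)=D$. Then some $p\in L$ and
$q\in N$ are opposite poles of an extremal sphere for which
$$\dim_HL+\dim_HN\leq2(n-m).$$
\end{lemma}

\begin{proof}
By Tsukamoto's bound, every pair in $L\times N$ is at distance $D$, and so
consists of the poles of an extremal sphere. Lemma~\ref{lem:splitting} gives
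$m\leq n$. We may therefore assume that the sum of dimensions is positive. As
$m$ is an integer, it suffices to find a sphere with $s\leq2(n-m)$ for each
positive $s$ smaller than this sum.

The product inequality for Hausdorff dimension \cite[Theorem~8.10]{Mattila}
gives $\mathcal H^s(L\times N)>0$. The Hausdorff content $\mathcal H^s_\infty$
of a compact set has positive upper $s$-density at $\mathcal H^s$-almost every
point of the set \cite[Theorem~3.6]{Simon}. Choose such a point $(p,q)$, and
radii $\varepsilon_j\to0$ that realize the density. After passing to a
subsequence, the sets $L\cap\bar B_{\varepsilon_j}(p)$ and
$N\cap\bar B_{\varepsilon_j}(q)$, rescaled by $\varepsilon_j^{-1}$ in normal
coordinates, converge to compact sets $L'\subset T_pM$ and $N'\subset T_qM$.
Content is upper semicontinuous under Hausdorff convergence, so
$\mathcal H^s_\infty(L'\times N')>0$. Fix an extremal sphere with poles $p,q$.

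Let $X\in L'$ and $Y\in N'$. Choose $X_j\to X$ and $Y_j\to Y$ with
$\exp_p(\varepsilon_jX_j)\in L$ and $\exp_q(\varepsilon_jY_j)\in N$. First
variation along all meridians shows that $X\in E_p$ and $Y\in E_q$. For any
section $V$ of $E$ along $\gamma_\theta$ with end values $X,Y$, second variation
gives
\begin{equation}\label{eq:variation}
 0\leq\varepsilon_j^{-1}\bigl(g(Y_j,\gamma_\theta'(D))
 -g(X_j,\gamma_\theta'(0))\bigr)+\tfrac12I_\theta(V)+o(1).
\end{equation}
First take $Y_j=0$, and add \eqref{eq:variation} for $\theta$ and $\theta+\pi$.
The terms in $\varepsilon_j^{-1}$ cancel, so $I_\theta$ is bounded below on
fields with end values $X,0$. For $U\in\cJ$ and $c\in\R$,
$$I_\theta(V+cU)=I_\theta(V)-2c\re\ip{\nabla_tU(0)}{X}.$$
The last product must therefore vanish for every $\theta$. By
\eqref{eq:rotate}, $X\in E_1$.

Let $P_\theta^t$ be parallel transport along $\gamma_\theta$ from $0$ to $t$.
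The field $\cos(t/\sqrt2)P_\theta^tX$ has index zero. Using it in
\eqref{eq:variation} for $\theta$ and $\theta+\pi$ gives
$g(X_j,\gamma_\theta'(0))=o(\varepsilon_j)$. Symmetrically, $Y\in E_1$ and
$g(Y_j,\gamma_\theta'(D))=o(\varepsilon_j)$. Now apply \eqref{eq:variation} to
$$V=\cos(t/\sqrt2)\,P_\theta^tX+\sin(t/\sqrt2)\,P_\theta^t(P_\theta^D)^{-1}Y.$$
We obtain $0\leq I_\theta(V)=-\sqrt2\re\ip{P_\theta^DX}{Y}$. On $E_1$ the
curvature is the identity, and a lune of angle $\theta$ has area $\theta$. So
$P_\theta^DX$ runs through all unit complex multiples of $P_0^DX$, and
$\ip{P_0^DX}{Y}=0$.

Thus $P_0^DL'$ and $N'$ span orthogonal complex subspaces of $(E_1)_q$, which
has complex dimension $n-m$. Hence $s\leq2(n-m)$.
\end{proof}

\subsection{Spheres of low degree}

From now on we make no assumption on the distance between the poles.

\begin{lemma}\label{lem:low}
If $\deg C=n+1$, then $E\cong\cO(1)^{n-1}$ and $Q=0$. If $\deg C=n+2$, there is
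a parallel orthogonal splitting $E=E_0\oplus E_1$, with $E_0\cong\cO(2)$,
$E_1\cong\cO(1)^{n-2}$, and $A=S^\sharp=0$ on $E_1$. In this case, regard
$A|_{E_0}$ as a function. It is positive, and the metric $\tilde g=Ag|_C$ has
curvature $2$. Moreover
\begin{equation}\label{eq:square}
 Q(0,W)=8\bigl(\re\ip{W}{\nu}\bigr)^2
\end{equation}
for a section $\nu$ of $K_C\otimes E_0$ such that $|\nu|^2=A$ and
$A^{-1/4}\nu$ is holomorphic.
\end{lemma}

\begin{proof}
The bundle $E\otimes K_C^{1/2}$ has curvature $A\geq0$, so its Grothendieck
summands have nonnegative degree. In degree $n+1$, \eqref{eq:degree} gives
$A=0$, and hence $S=0$ and $Q=0$. In degree $n+2$ this bundle is
$\cO(1)\oplus\cO^{n-2}$. By the Bochner formula, the $n-2$ independent
holomorphic sections of its dual are parallel and are annihilated by the
curvature. This gives the splitting, and $\int_CA=2\pi$.

On $E_0\oplus E_0$, the Hermitian form $\frac12(Q(V,W)+Q(iV,iW))$ is
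nonnegative. Where $A>0$, it equals
$$4A\bigl|W+\tfrac12(T\log A)V\bigr|^2
 +\bigl(A\,\Box\log A-2A-2A^2+|S|^2\bigr)|V|^2.$$
Since $|S|\leq2A$, we get $\Box\log A\geq2-2A$. The right side has mean zero, so
it equals $\Box\psi$ for a smooth function $\psi$ on $C$. The function
$\log A-\psi$ is subharmonic on $\{A>0\}$ and tends to $-\infty$ at the boundary
of this set. By the maximum principle, $A>0$ everywhere and the function is
constant. Thus $\Box\log A=2-2A$, which says that $\tilde g$ has curvature $2$.
It also follows that $|S|=2A$.

The form $Q$ now vanishes on the complex line $W=-\frac12(T\log A)V$. The
antilinear part of \eqref{eq:kernel} gives $\nabla_TS=\frac12(T\log A)S$. As $C$
is simply connected, we can write $S(W,W)=2\ip{W}{\nu}^2$ globally. Then
$|\nu|^2=A$ and $\nabla_{\bar T}\nu=\frac14(\bar T\log A)\nu$, and
\eqref{eq:square} follows from \eqref{eq:Q}.
\end{proof}

Let $\cZ_d\subset\PP(TM)$ be the set of tangent lines to extremal spheres of
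degree $d$. It is compact, because a totally geodesic isometric immersion is
determined by its differential at one point.

\begin{lemma}\label{lem:deform}
The set $\cZ_{n+1}$ is open in $\PP(TM)$. Through each point of $\cZ_{n+2}$
there passes a piece of smooth real hypersurface of $\PP(TM)$ that lies in
$\cZ_{n+2}$ and projects submersively to $M$.
\end{lemma}

\begin{proof}
Let $u\colon\CP^1\to M$ be an extremal sphere of degree $n+1$ or $n+2$. Then
$H^1(u^*TM)=0$. By Kodaira's theorem~\cite{Kodaira}, applied to the graph of
$u$, there is a family of holomorphic immersions $u_\zeta$, for small
$\zeta\in H^0(E)$, with $u_0=u$ and with velocity $\zeta$ at the origin. We
identify their normal bundles with $E$ by a smooth family of unitary maps.

Let $g_\zeta$ be the induced metric, $K_\zeta$ its curvature, and $T$ a unit
tangent vector for $u_\zeta$. Put
$$\II_\zeta=\II(T,T),\qquad e_\zeta=P(T),\qquad
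 \beta_\zeta=(R(T,\bar T)T)^\perp.$$
The Gauss and Codazzi equations read
\begin{equation}\label{eq:GC}
 K_\zeta-2=e_\zeta-|\II_\zeta|^2,\qquad\nabla_{\bar T}\II_\zeta=-\beta_\zeta.
\end{equation}
Every $u_\zeta$ has area $2\pi$, so Gauss--Bonnet gives
$$f(\zeta):=\int|\II_\zeta|^2=\int e_\zeta.$$
If $f(\zeta)=0$, then $u_\zeta$ is an extremal sphere up to reparametrization.

In degree $n+1$, put $w=1$ and $F=0$. In degree $n+2$, put $w=A^{-1/2}$ and
$$F(\zeta)=\Bigl(\int_CA^{-3/4}\re\ip{\beta_\zeta}{\nu}\,\psi_l\Bigr)_{l=1,2,3}
 \in\R^3,$$
where the $\psi_l$ span the first eigenspace of $\tilde g$. We claim that, for
small $\zeta$,
\begin{equation}\label{eq:estimate}
 f(\zeta)\leq c\,|F(\zeta)|^2.
\end{equation}

Since $\tilde g$ is a M\"obius image of $g_0$, the function $w$ is a constant
plus a first spherical harmonic. So in both cases
$w=c_0+\operatorname{div}_{g_0}X$ for a conformal vector field $X$. Put
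$w_\zeta=c_0+\operatorname{div}_{g_\zeta}X$. The Kazdan--Warner identity, in the
form $\int X(K_\zeta)\,d\!\operatorname{vol}_{g_\zeta}=0$ of Bourguignon and
Ezin~\cite{BE}, together with \eqref{eq:GC}, gives
\begin{equation}\label{eq:KW}
 \int w_\zeta e_\zeta=\int w_\zeta|\II_\zeta|^2.
\end{equation}
Also, for small normal vectors $W$,
\begin{equation}\label{eq:pointwise}
 0\leq P(T+W)=e_\zeta+4\re\ip{\beta_\zeta}{W}+Q(0,W)+O(|\zeta||W|^2+|W|^3).
\end{equation}
In particular $|\beta_\zeta|^2\leq c\,e_\zeta$.

Suppose that \eqref{eq:estimate} fails. Then there are $\zeta_j\to0$ with
$f_j=f(\zeta_j)>j|F(\zeta_j)|^2$. The sections $\beta_{\zeta_j}/\sqrt{f_j}$ are
bounded in $L^2$. By \eqref{eq:GC} and the elliptic estimate for $\bar\partial$,
the sections $\II_{\zeta_j}/\sqrt{f_j}$ are bounded in $W^{1,2}$. Along a
subsequence, the former converge weakly to some $\beta$, and the latter converge
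strongly in $L^2$ to some $\omega\neq0$. The limits satisfy
$\nabla_{\bar T}\omega=-\beta$. Take $W=\sqrt{f_j}\,Z$ in \eqref{eq:pointwise},
with $Z$ a smooth section of $K_C\otimes E$. Multiply by $w_{\zeta_j}/f_j$,
integrate, and use \eqref{eq:KW}. In the limit,
\begin{equation}\label{eq:limit}
 \int_Cw\bigl(|\omega|^2+4\re\ip{\beta}{Z}+Q(0,Z)\bigr)\geq0.
\end{equation}
By density this holds for all $Z\in L^2$. Scaling $Z$ shows that $\beta$ is
pointwise orthogonal to the real subspace $\ker Q(0,\cdot)$.

In degree $n+1$ we get $\beta=0$. So $\omega$ is a nonzero holomorphic section
of the negative bundle $K_C^2\otimes E$, which is impossible. In degree $n+2$,
the $E_1$-component of $\omega$ vanishes for the same reason, and $\beta=h\nu$
with $h$ real. Every $(1,0)$-form on the sphere is $\partial$-exact, so we can
write $\omega=(T\varphi)A^{-1/4}\nu$. Then $\Box\varphi=-A^{1/4}h$, and we may
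take $\varphi$ real. Choosing $Z=-h\nu/(4A)$ in \eqref{eq:limit} gives
$$\int_C|T\varphi|^2\geq\frac12\int_CA^{-1}(\Box\varphi)^2.$$
In terms of $\tilde g$, this says
$$-\int\varphi\,\tilde\Box\varphi\;d\!\operatorname{vol}_{\tilde g}
 \geq\frac12\int(\tilde\Box\varphi)^2\,d\!\operatorname{vol}_{\tilde g}.$$
Since $F(\zeta_j)/\sqrt{f_j}\to0$, the function $\varphi$ is
$\tilde g$-orthogonal to the $\psi_l$. The remaining nonzero eigenvalues of
$-\tilde\Box$ are at least $6$. Hence $\varphi$ is constant and $\omega=0$. This
contradiction proves \eqref{eq:estimate}.

Fix $z\in\CP^1$, and send $(\zeta,z')$ to the tangent line of $u_\zeta$ at $z'$.
Modulo the direction of $C$, the differential of this map at $(0,z)$ is
$$\mathrm{ev}\colon H^0(E)\to E_z\oplus E_z,\qquad V\mapsto(V(z),\nabla_TV(z)).$$
In degree $n+1$ it is an isomorphism, and $f\equiv0$. So $\cZ_{n+1}$ is open.

In degree $n+2$, let $V\in\ker dF_0$. Then $f(sV)=O(s^4)$ by
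\eqref{eq:estimate}. It follows that $Q(V,\nabla_TV)\equiv0$, and that the first
variation of $\II$ in the direction $V$ vanishes. The latter means that $V$ is a
Jacobi field along every geodesic of $C$. Hence $\mathrm{ev}$ maps $\ker dF_0$
injectively into $\ker Q$. On the other hand,
$$\dim_\R\ker dF_0\geq\dim_\R H^0(E)-3=4n-5\geq\dim_\R\ker Q,$$
because $Q\neq0$. So $dF_0$ is onto, and $\mathrm{ev}(\ker dF_0)=\ker Q$ is a
real hyperplane. This hyperplane projects onto the first factor $E_z$, since
$Q(0,\cdot)\neq0$. Thus $F^{-1}(0)$ is a manifold near $0$, it consists of
extremal spheres by \eqref{eq:estimate}, and their tangent lines sweep out the
required hypersurface.
\end{proof}

\begin{lemma}\label{lem:mu}
If $\cZ_{n+2}$ is nonempty, then there is a smooth, invertible, indefinite
Hermitian endomorphism $\mu$ of $T^{1,0}M$ with $P(v)=2\ip{\mu v}{v}^2$.
\end{lemma}

\begin{proof}
The projection of $\cZ_{n+2}$ to $M$ is compact, and it is open by
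Lemma~\ref{lem:deform}. So it is all of $M$. At a given point of $M$, the real
quartic $P\geq0$ therefore vanishes on a piece of real hypersurface, and it is
nonzero by \eqref{eq:square}. Some irreducible factor of $P$ vanishes on a
smaller piece and changes sign across it. Its square must divide $P$. The
rotations $v\mapsto e^{i\theta}v$ preserve $P$ and form a compact connected
group, so they preserve this factor. The factor is homogeneous of degree at
most two, so it is a Hermitian form. Hence $P(v)=2\ip{\mu v}{v}^2$, with $\mu$
unique up to sign.

By \eqref{eq:square}, the fiber of $\cZ_{n+2}$ lies in the regular part of the
hypersurface $\{\ip{\mu v}{v}=0\}$. It is compact, and it is open in that
regular part. Suppose that $\mu v_0=0$ with $v_0\neq0$, and let $[v]$ be in the
fiber. The path $[v+sv_0]$ stays in the regular part, hence in the fiber. But it
converges to the singular point $[v_0]$ as $s\to\infty$, a contradiction. So
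$\mu$ is invertible, and it is indefinite because it has a null vector.

Near a vector where $P>0$, we have $\ip{\mu v}{v}=\pm\sqrt{P(v)/2}$. This makes
$\mu$ locally smooth. The sign can be chosen globally, since $M$ is simply
connected.
\end{proof}

\begin{lemma}\label{lem:product}
Under the assumption of Lemma~\ref{lem:mu}, $M$ is biholomorphically isometric
to a product \eqref{eq:product}.
\end{lemma}

\begin{proof}
Polarizing the formula for $P$ gives
\begin{equation}\label{eq:R}
 R(w,\bar u)v=\ip wuv+\ip vuw+\ip{\mu w}{u}\mu v+\ip{\mu v}{u}\mu w.
\end{equation}
The second Bianchi identity becomes
$$2\ip{(\nabla_w\mu)v}{u}\ip{\mu v}{u}
 =\ip{(\nabla_v\mu)w}{u}\ip{\mu v}{u}+\ip{\mu w}{u}\ip{(\nabla_v\mu)v}{u}.$$
As $n\geq2$, the polynomial $\ip{\mu v}{u}$ in $(v,\bar u)$ is irreducible.
Therefore $(\nabla_v\mu)v=3b(v)\mu v$ for a $(1,0)$-form $b$, and
$2(\nabla_w\mu)v=(\nabla_v\mu)w+3b(v)\mu w$. Interchanging $v$ and $w$ and
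solving, we find
\begin{equation}\label{eq:dmu}
 (\nabla_w\mu)v=b(w)\mu v+2b(v)\mu w.
\end{equation}
A trace gives $b=\partial\log\rho$, where $\rho=|\det\mu|^{1/(n+2)}$. Put
$\Xi=\rho\mu^{-1}$, and define $\Lambda$ by $\ip v\Lambda=-2b(\Xi v)$. Then
$\rho^2=|\det\Xi|^{-1}$, and \eqref{eq:dmu} is equivalent to
\begin{equation}\label{eq:hamiltonian}
 (\nabla_w\Xi)v=\ip v\Lambda w,\qquad(\nabla_{\bar u}\Xi)v=\ip vu\Lambda.
\end{equation}
This is the equation of a Hamiltonian $2$-form. With $\chi=\tr\Xi$, it gives
$\grad\chi=\Lambda+\bar\Lambda$.

Derivatives of type $(1,0)$ commute, so \eqref{eq:hamiltonian} shows that
$\Lambda$ is holomorphic. Hence $J\grad\chi$ is a Killing field. By
\eqref{eq:R}, the Ricci identity
$[\nabla_w,\nabla_{\bar u}]\Xi=[R(w,\bar u),\Xi]$ reads
$$\ip vu\nabla_w\Lambda-\ip{v}{\nabla_u\Lambda}w
 =\ip vu(\rho\mu-\Xi)w-\ip{v}{(\rho\mu-\Xi)u}w.$$
So $\nabla\Lambda=\rho\mu-\Xi+\kappa$ for a real function $\kappa$. Both
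$\nabla_v\nabla_w\Lambda$ and $(\nabla_v(\rho\mu))w$ are symmetric in $v,w$.
Together with \eqref{eq:hamiltonian}, this forces $\kappa+\chi$ to be a constant
$c$. Thus the Hessian of $\chi$ is
\begin{equation}\label{eq:hesschi}
 \nabla\Lambda=|\det\Xi|^{-1}\Xi^{-1}-\Xi+c-\tr\Xi.
\end{equation}

Suppose that $\chi$ is not constant. At a minimum point of $\chi$, the Killing
field $J\grad\chi$ vanishes, so its derivative does not. By \eqref{eq:hesschi}
we can choose there a unit eigenvector $T$ of $\Xi$ on which $\nabla\Lambda$ is
positive. Let $\gamma(s)$ be the geodesic with initial vector $T$. In a parallel
frame along $\gamma$, equations \eqref{eq:hamiltonian} and \eqref{eq:hesschi}
form an autonomous system for $(\Xi,\Lambda)$. By uniqueness, $T$ remains an
eigenvector of $\Xi$, and only its eigenvalue $\xi(s)$ varies. Moreover
$$\grad\chi=\xi'\gamma',\qquad
 \xi''=G(\xi):=c_1\xi^{-2}-2\xi+c_2,$$
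with constants $c_1\neq0$ and $c_2$. Here $G(\xi)$ is the eigenvalue of
$\nabla\Lambda$ on $T$, and $\xi$ never vanishes. With $\xi_0=\xi(0)$, we have
$\xi'(0)=0$ and $G(\xi_0)>0$.

The potential of a Killing field is a Morse--Bott function~\cite{Frankel}, so
its gradient lines on the compact manifold $M$ have finite length. Hence $\xi'$
has a first positive zero $s_1$. Put $\xi_1=\xi(s_1)>\xi_0$; then
$G(\xi_1)\leq0$. The flow of $J\grad\chi$ fixes $\gamma(0)$ and $\gamma(s_1)$.
It rotates the complex lines of $\gamma'$ at these points with angular speeds
$G(\xi_0)$ and $G(\xi_1)$. An isometry in this flow fixes $\gamma'(0)$ if and
only if it fixes $\gamma'(s_1)$, so the two speeds have the same absolute value.
We obtain
$$G(\xi_0)+G(\xi_1)=0,\qquad
 \int_{\xi_0}^{\xi_1}G\,d\xi=\tfrac12(\xi')^2\Big|_0^{s_1}=0.$$
This is impossible, because $G$ is strictly convex or strictly concave on
$[\xi_0,\xi_1]$.

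Therefore $\Lambda=0$, and $\Xi$, $\rho$ and $\mu$ are parallel. Equation
\eqref{eq:hesschi} becomes $\mu^2+(\kappa/\rho)\mu-1=0$. As $\mu$ is indefinite,
it has exactly two eigenvalues, $s$ and $-1/s$. The de Rham theorem splits $M$
into two simply connected K\"ahler factors. Their holomorphic sectional
curvatures are the constants $2(1+s^2)$ and $2(1+s^{-2})$. This is
\eqref{eq:product} with $\tau=(1+s^2)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The lower bound follows from \eqref{eq:degree} and $A\geq0$. If $\deg C=n+1$,
then $\cZ_{n+1}$ is nonempty, compact and open, so it is all of $\PP(TM)$. Thus
$\HSC\equiv2$, and the simply connected manifold $M$ is $(\CP^n,\gFS)$. The case
$\deg C=n+2$ is Lemma~\ref{lem:product}. The last assertion is contained in
Lemma~\ref{lem:splitting}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:dimension} to the closures of $L$ and $N$. It gives an
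extremal sphere with $m=1$ in case (1), and with $m\leq2$ in case (2).
Theorem~\ref{thm:sphere} then identifies $M$.

Every point of $L$ is at distance $D$ from every point of $N$. In
\eqref{eq:product}, two points are at distance $D$ only if their projections to
each factor are at Fubini--Study distance $D$. In a projective space, this
distance means that the corresponding lines are orthogonal. Taking linear spans
proves the final statement.
\end{proof}

\section{Proof of sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Write $\C^{n+3}=\C^{n-1}\oplus\C^2\oplus\C\oplus\C$, with coordinates
$(z,w,s,t)$. Let the torus $\mathbb T^2$ act on $(\CP^{n+2},\gFS)$ by
$$(a,b)\cdot[z:w:s:t]=[az:bw:a^{-1}s:b^{-1}t].$$
Let $\Sigma$ be the level set of the moment map given, for unit representatives,
by
$$|z|^2-|s|^2=|w|^2-|t|^2=\tfrac14.$$
On $\Sigma$ we have $z\neq0$, $w\neq0$ and $|s|^2+|t|^2=\frac14$. An element
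with a fixed point in $\Sigma$ must therefore be $\pm(1,1)$, which acts
trivially. So the K\"ahler quotient $X=\Sigma/\mathbb T^2$ is a smooth compact
K\"ahler manifold of dimension $n$, and $\Sigma\to X$ is a Riemannian
submersion.

The invariant map $[z:w:s:t]\mapsto([z],[w],[sz:tw])$ induces a holomorphic map
from $X$ to
$$\bigl\{([z],[w],[z':w'])\in\CP^{n-2}\times\CP^1\times\CP^n:
 z'\in\C z,\ w'\in\C w\bigr\}.$$
This manifold is the blow-up in the statement. The ratio $|sz|:|tw|$ is strictly
monotone in $|s|^2\in[0,\frac14]$ and takes every value. Hence the map is
bijective, and so biholomorphic. An exceptional divisor has negative degree on
the curves that it contracts. It is therefore preserved by the identity
component of the automorphism group, and $X$ is not homogeneous.

The components of the moment map have $J$-invariant Hessians. For a horizontal
unit vector $Y$, the second fundamental form of $\Sigma$ thus satisfies
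$\II(JY,JY)=\II(Y,Y)$ and $\II(Y,JY)=0$. By the Gauss equation, the plane
spanned by $Y$ and $JY$ has curvature $2+|\II(Y,Y)|^2$ in $\Sigma$. O'Neill's
formula now gives $\HSC\geq2$ on $X$.

Choose subspaces $V_1\subset\C^{n-1}$ and $V_2\subset\C^2$ of dimensions $k+1$
and $1$, and put $V=V_1\oplus V_2\oplus\C\oplus0$. Both $V$ and $V^\perp$ are
invariant. Define
$$L=(\Sigma\cap\PP(V))/\mathbb T^2,\qquad
 N=(\Sigma\cap\PP(V^\perp))/\mathbb T^2.$$
Then $L\cong\PP(V_1)$ and $N\cong\PP(V_1^\perp)$ are complex submanifolds of
dimensions $k$ and $n-3-k$. A path from $L$ to $N$ lifts horizontally to a path
of the same length from $\PP(V)$ to $\PP(V^\perp)$, so its length is at least
$D$. By Tsukamoto's bound, every point of $L$ is at distance exactly $D$ from
every point of $N$. Replacing $N$ by a linear subspace of dimension $l$
completes the proof.
\end{proof}

\end{document}
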